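\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\aHom}{\mathrm{aHom}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Homomorphisms close to a given map between groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The affine homomorphisms from a finite group $G$ to a group $H$ form a code. How many codewords can lie in a ball whose relative radius is $\eps$ less than the minimum distance? We show that the number is polynomial in $1/\eps$ if $G$ or $H$ is solvable, and also if $G$ is simple, as conjectured by Babai, Black and Wuu. For finite groups in general, we show that it is not bounded by any function of $\eps$.
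\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $H$ a group, possibly infinite. The \emph{density} of $X\subseteq G$ is $\mu(X)=|X|/|G|$. For maps $f,f':G\to H$, let
\[
 \Eq(f,f')=\{x\in G;\;f(x)=f'(x)\},\qquad \agr(f,f')=\mu(\Eq(f,f')),
\]
and call these the \emph{equalizer} and the \emph{agreement} of $f$ and $f'$. An \emph{affine homomorphism} is a map $x\mapsto h\varphi(x)$ with $h\in H$ and $\varphi\in\Hom(G,H)$. These maps form the \emph{homomorphism code} $\aHom(G,H)$. For $0<\eps\le1$, put
\begin{align*}
 \Lambda=\Lambda(G,H)&=\max\{\agr(\varphi,\psi);\;\varphi,\psi\in\aHom(G,H),\ \varphi\ne\psi\},\\
 \ell(G,H,\eps)&=\sup_{f:G\to H}|\{\varphi\in\aHom(G,H);\;\agr(f,\varphi)\ge\Lambda+\eps\}|,
\end{align*}
with $\Lambda=0$ if $H$ is trivial. So $1-\Lambda$ is the relative minimum distance of the code, and $\ell$ is its list size at radius $1-\Lambda-\eps$.

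We settle the following question: \emph{Is there an absolute constant $C$ such that}
\begin{equation}\label{Eq:Poly}
 \ell(G,H,\eps)\le(2/\eps)^C
\end{equation}
\emph{for all finite groups $G$ and $H$?} There is not. We then show that there is such a constant when either group is solvable, and when $G$ is simple.

\subsection{The context}

For $G=(C_2)^n$ and $H=C_2$ the code is the Hadamard code, which Goldreich and Levin \cite{GL} decoded up to its minimum distance. Grigorescu, Kopparty and Sudan \cite{GKS} began the study of list decoding for other pairs of groups. The difficulty is that the Johnson bound over large alphabets stops at agreement $\sqrt\Lambda$.

Dinur, Grigorescu, Kopparty and Sudan \cite{DGKS} proved \eqref{Eq:Poly} for abelian $G$ and $H$. Guo and Sudan \cite{GS} treated supersolvable $G$ and $H$, with exponent about $105$. For solvable $G$ they gave a local list decoder conditional on \eqref{Eq:Poly}. Guo \cite{Guo} determined $\Lambda$ for solvable $G$, and Mittal and Roy \cite{MR} obtained small exponents for cyclic groups.

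Babai, Black and Wuu \cite{BBW} were the first to allow groups that are not solvable.

\begin{theorem}[Babai, Black and Wuu]\label{Th:BBW}
There is a constant $C$ such that \eqref{Eq:Poly} holds whenever $G$ is abelian or alternating and $H$ is any group.
\end{theorem}

They conjectured that the same is true for all finite simple groups $G$. To our knowledge, this conjecture, the solvable case and the general question have all remained open.

Our approach has features in common with the work of Vojt\v{e}chovsk\'y and Wanless \cite{VW} on closest multiplication tables, which builds on Dr\'apal \cite{Dr}. There, the rows on which two tables agree form a subgroup, the rows are sorted by a threshold, and distances are bounded by collecting small witnesses while controlling how often each is counted. We sort subgroups by a threshold and use short tuples of points as witnesses. Those papers also show that the closest table is usually obtained by a transposition. Our counterexample is a code in which conjugation by two transpositions gives a codeword but conjugation by one does not.

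\subsection{The content}

Section \ref{Sc:Main} states the results. In Section \ref{Sc:Tools} we reduce to homomorphisms and collect facts about maximal subgroups of solvable groups.

Section \ref{Sc:Inequalities} contains three inequalities. The first is the Johnson bound with weights. The second chooses the weights, by the optimality condition familiar from log-optimal portfolios \cite[Chapter 16]{CT}. The third counts witnesses. The idea of identifying a codeword by a few random points of agreement is used in \cite{BBW} and, for linear codes, in \cite{KRSW}.

Solvable groups are handled in Section \ref{Sc:Solvable}. In Section \ref{Sc:Simple} we handle simple groups by counting the subgroups that are larger than every centralizer. Section \ref{Sc:Construction} presents the counterexample.

\section{Main result}\label{Sc:Main}

\begin{theorem}\label{Th:Main}
Let $G$ be a finite group, $H$ a group, and $0<\eps\le1$.
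\begin{enumerate}
\item[(i)] If $G$ or $H$ is solvable then $\ell(G,H,\eps)\le4374\,\eps^{-10}$.
\item[(ii)] If $G$ is simple then $\ell(G,H,\eps)\le(2/\eps)^C$, where $C$ is an absolute constant.
\end{enumerate}
In contrast,
\begin{enumerate}
\item[(iii)] for every $k\ge2$ there are finite groups $G_k$, $H_k$ with $\ell(G_k,H_k,1/1440)\ge k$.
\end{enumerate}
\end{theorem}

Only part (ii) depends on the classification of finite simple groups.

\section{Structural tools}\label{Sc:Tools}

The equalizer of two homomorphisms is a subgroup. If $h\varphi$ and $h'\psi$ are distinct affine homomorphisms that agree at $x$, then $\varphi\ne\psi$ and $\Eq(h\varphi,h'\psi)=x\,\Eq(\varphi,\psi)$.

If $\Hom(G,H)$ contains only the trivial map, then all codewords are constant and $\ell\le1/\eps$. We exclude this case from now on. So $\Lambda$ is the largest density of an equalizer of two distinct homomorphisms.

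\begin{lemma}\label{Lm:Affine}
Suppose that no map $G\to H$ has agreement at least $\Lambda+\eps$ with more than $L$ homomorphisms. Then $\ell(G,H,\eps)\le L/\eps$.
\end{lemma}
\begin{proof}
Take $n$ affine homomorphisms having agreement at least $\Lambda+\eps$ with $f$. There is a point $a$ at which at least $\eps n$ of them agree with $f$. For these $\psi$, the maps $x\mapsto f(a)^{-1}\psi(ax)$ are distinct homomorphisms, and they have agreement at least $\Lambda+\eps$ with $x\mapsto f(a)^{-1}f(ax)$.
\end{proof}

Until the end of Section \ref{Sc:Simple}, fix $f:G\to H$ and a finite nonempty set $\cL$ of homomorphisms having agreement at least $\Lambda+\eps$ with $f$. For $\varphi\in\cL$ choose $S_\varphi\subseteq\Eq(f,\varphi)$ of size $\lceil(\Lambda+\eps)|G|\rceil$. These sets have a common density $\alpha\ge\Lambda+\eps$, and
\begin{equation}\label{Eq:Meet}
 S_\varphi\cap S_\psi\subseteq\Eq(\varphi,\psi).
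\end{equation}
We say that a tuple \emph{lies in} a set if all its entries do.

For solvable $G$,  part (i) of the next lemma is due to Guo \cite{Guo}. We include the short proof.

\begin{lemma}\label{Lm:Maximal}
Suppose that $G$ or $H$ is solvable. Let $N$ be the intersection of the kernels of all homomorphisms $G\to H$, let $\mathcal M$ be the set of maximal subgroups of $G$ containing $N$, and let $r$ be the least index of a member of $\mathcal M$. Then:
\begin{enumerate}
\item[(i)] $\Lambda=1/r$;
\item[(ii)] $\mu(M\cap M')=\mu(M)\mu(M')$ if $M,M'\in\mathcal M$ are not conjugate;
\item[(iii)] $\mu(M\cap M')\le1/r^2$ if $M,M'\in\mathcal M$ are distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
The nontrivial group $G/N$ embeds in a product of finitely many images $\varphi(G)$, so it is solvable. Every equalizer of homomorphisms contains $N$, so $\Lambda\le1/r$. Now $G/N$ has a nontrivial image in $S_r$, and hence a quotient of prime order $p\le r$. Some $\varphi(G)$ has order divisible by $p$. So there is a homomorphism $G\to H$ whose kernel has index $p$, and $\Lambda\ge1/p\ge1/r$.

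By a theorem of Ore \cite[A.16.2]{DH}, the product of two nonconjugate maximal subgroups of a finite solvable group is the whole group. This gives (ii), and (iii) for nonconjugate subgroups.

Let $M\ne M'$ be conjugate, with common core $N_0$. In the primitive solvable group $G/N_0$, the subgroup $M/N_0$ complements the socle, so it is isomorphic to a quotient of $G/N$. Its proper subgroup $(M\cap M')/N_0$ therefore has index at least $r$.
\end{proof}

\section{Inequalities}\label{Sc:Inequalities}

Write $\E$ for the average over $G$, and $1_X$ for the indicator function of $X$. For $g:G\to\mathbb R_{>0}$, let $\mu_g(X)=\E(g1_X)$.

\begin{lemma}\label{Lm:Johnson}
Let $\mathcal F\subseteq\cL$ have size $n\ge1$, and let $a,b\ge0$. Suppose that $\mu_g(S_\varphi)\le a$ for all $\varphi\in\mathcal F$, and $\mu_g(S_\varphi\cap S_\psi)\le b$ for all distinct $\varphi,\psi\in\mathcal F$. Then
\[
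 \alpha^2\le(a/n+b)\,\E(1/g).
\]
In particular, if $\mu(S_\varphi\cap S_\psi)\le\alpha^2/2$ for all distinct $\varphi,\psi\in\mathcal F$, then $n\le2/\alpha$.
\end{lemma}
\begin{proof}
Let $u=n^{-1}\sum_{\varphi\in\mathcal F}1_{S_\varphi}$. By Cauchy--Schwarz, $\alpha^2=(\E u)^2\le\E(gu^2)\,\E(1/g)$. Expanding $u^2$ gives $\E(gu^2)\le a/n+b$. For the last statement take $g=1$, $a=\alpha$ and $b=\alpha^2/2$.
\end{proof}

The point of the next lemma is that one weight function serves for all subsets of $\cL$ at once.

\begin{lemma}\label{Lm:Weight}
For every $\theta>0$ there is $g:G\to(0,1/\theta]$ such that $\E(1/g)=\alpha+\theta$ and $\mu_g(S_\varphi)\le1$ for every $\varphi\in\cL$.
\end{lemma}
\begin{proof}
Let $u$ maximize $\E\log(u+\theta)$ over the convex hull of the functions $1_{S_\varphi}$, and put $g=1/(u+\theta)$. Then $\E(1/g)=\alpha+\theta$. The derivative at $u$ in the direction $1_{S_\varphi}-u$ is not positive, so $\E(g1_{S_\varphi})\le\E(gu)\le1$.
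\end{proof}

\begin{lemma}\label{Lm:Cover}
Let $\cK$ be a nonempty set of subgroups of $G$, each of density at most $\Lambda$. Suppose that, for distinct $\varphi,\psi\in\cL$, the subgroup $\Eq(\varphi,\psi)$ is contained in a member of $\cK$ whenever its density exceeds $\alpha^2/2$. Then $|\cL|\le2|\cK|/\eps^2$.
\end{lemma}
\begin{proof}
For $t\ge0$, call $x=(x_1,\dots,x_{t+1})$ a \emph{witness} if $(x_1,\dots,x_t)$ lies in some member of $\cK$ but $x$ lies in none. Give it the value $(\alpha|G|)^{-t-1}$. The total value of all witnesses is at most
\[
 \sum_{t\ge0}\frac{|\cK|\,(\Lambda|G|)^t\,|G|}{(\alpha|G|)^{t+1}}=\frac{|\cK|}{\alpha-\Lambda}\le\frac{|\cK|}{\eps}.
\]

No member of $\cK$ contains $S_\varphi$. Hence an infinite sequence of independent uniform elements of $S_\varphi$ almost surely has exactly one initial segment that is a witness. So the witnesses lying in $S_\varphi$ have total value $1$.

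If a witness lies in both $S_\varphi$ and $S_\psi$, where $\varphi\ne\psi$, then by \eqref{Eq:Meet} no member of $\cK$ contains $\Eq(\varphi,\psi)$. Thus $\mu(S_\varphi\cap S_\psi)\le\alpha^2/2$. By Lemma \ref{Lm:Johnson}, each witness lies in $S_\varphi$ for at most $2/\alpha\le2/\eps$ choices of $\varphi$. The result follows by summing over $\varphi$.
\end{proof}

\section{Solvable groups}\label{Sc:Solvable}

Assume that $G$ or $H$ is solvable, and let $\mathcal M$, $r$ be as in Lemma \ref{Lm:Maximal}. Put $\theta=\eps/3$ and $s=\theta^{-3}$, and take $g$ from Lemma \ref{Lm:Weight}. Call $M\in\mathcal M$ \emph{heavy for $\varphi$} if
\[
 \mu_g(S_\varphi\cap M)>1/r+\theta.
\]
The size of $\mathcal M$ is not bounded in terms of $\eps$, but the number of heavy subgroups is.

\begin{lemma}\label{Lm:Heavy}
At most $s$ subgroups are heavy for a given $\varphi\in\cL$.
\end{lemma}
\begin{proof}
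Let $w=g1_{S_\varphi}$, so that $\E w\le1$ and $\E w^2\le1/\theta$. Choose one heavy subgroup $M_i$ from each conjugacy class that contains one, and put $e_i=1_{M_i}-\mu(M_i)$. The functions $e_i$ are orthogonal by Lemma \ref{Lm:Maximal}(ii). They satisfy $\E e_i^2\le\mu(M_i)$ and $\E(we_i)>\theta$. Bessel's inequality gives $\sum_i\theta^2|G:M_i|\le1/\theta$. We are done, since $M_i$ has at most $|G:M_i|$ conjugates.
\end{proof}

Let $t$ be the least integer with $r^t\ge s^2$. Call a tuple in $G^{t+1}$ \emph{good for $\varphi$} if it lies in $S_\varphi$ but in no subgroup that is heavy for $\varphi$.

\begin{lemma}\label{Lm:Many}
For each $\varphi\in\cL$, the proportion of tuples in $G^{t+1}$ that are good for $\varphi$ is at least $\eps^2/(2s^2)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{Lm:Heavy} and \ref{Lm:Maximal}(iii), the proportion of $t$-tuples lying in two distinct heavy subgroups is at most $(s^2/2)r^{-2t}\le r^{-t}/2\le\alpha^t/2$. So a proportion at least $\alpha^t/2$ of the $t$-tuples lie in $S_\varphi$ and in at most one heavy subgroup. That subgroup has density at most $1/r\le\alpha-\eps$, so each such tuple has at least $\eps|G|$ good extensions. Finally, $\alpha^t\ge\eps r^{-(t-1)}\ge\eps/s^2$.
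\end{proof}

\begin{lemma}\label{Lm:Few}
A tuple is good for at most $3/\eps$ members of $\cL$.
\end{lemma}
\begin{proof}
Suppose that $x$ is good for $n$ members, and let $\varphi$, $\psi$ be two of them. Some $M\in\mathcal M$ contains $\Eq(\varphi,\psi)$. By \eqref{Eq:Meet}, $x$ lies in $M$, so $M$ is not heavy for $\varphi$. Therefore
\[
 \mu_g(S_\varphi\cap S_\psi)\le\mu_g(S_\varphi\cap M)\le1/r+\theta.
\]
Lemma \ref{Lm:Johnson} yields $\alpha-\theta\le\alpha^2/(\alpha+\theta)\le1/n+1/r+\theta$. Thus $1/n\ge\eps-2\theta=\eps/3$.
\end{proof}

Lemmas \ref{Lm:Many} and \ref{Lm:Few} give $|\cL|\le6s^2/\eps^3=4374\,\eps^{-9}$. With Lemma \ref{Lm:Affine}, this proves Theorem \ref{Th:Main}(i).

\section{Simple groups}\label{Sc:Simple}

Let $G$ be simple. Cyclic and alternating groups are covered by Theorem \ref{Th:BBW}, and groups of bounded order by Lemma \ref{Lm:Cover}. We may therefore assume that $G$ is a sufficiently large group of Lie type over $\mathbb F_q$, of characteristic $p$.

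Let $m$ be the least index of a proper subgroup of $G$, and let
\[
 D=\max\{|C_G(\gamma)|;\;1\ne\gamma\in\Aut(G)\}.
\]
A nontrivial $\varphi\in\Hom(G,H)$ is injective, so $\Eq(\varphi,\varphi\gamma)=C_G(\gamma)$. Hence
\begin{equation}\label{Eq:D}
 \Lambda|G|\ge D.
\end{equation}

\subsection{Known facts}\label{Ss:Known}

We use the following published results.
\begin{enumerate}
\item[(F1)] If $A$ is a subgroup of a finite group $X$, then $O(|X:A|^{3/2})$ maximal subgroups of $X$ contain $A$ \cite{LMS}.
\item[(F2)] A finite completely reducible linear group of degree $n$ is generated by at most $3n/2$ elements \cite{KR}.
\item[(F3)] (Borel--Tits.) If $R\ne1$ is a $p$-subgroup of $G$, there is a proper parabolic subgroup $P$ with $R\le O_p(P)$ and $N_G(R)\le P$ \cite[Theorem 3.1.3]{GLS}.
\item[(F4)] Two random elements generate a simple classical group with probability tending to $1$ as its order grows \cite{KaLu}.
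\item[(F5)] Let $\Omega$ be a quasisimple classical group with natural module $V$ of sufficiently large dimension $d$. Let $X\le N_{\mathrm{GL}(V)}(\Omega)$ satisfy $1<|\Omega:X\cap\Omega|<q^{d^2/10}$. Then $X$ stabilizes one of the following: a proper nonzero subspace, totally singular or nondegenerate if $V$ carries a form; a nonsingular $1$-space, with $\Omega$ orthogonal and $q$ even; a quadratic form up to scalars, with $\Omega$ symplectic and $q$ even. This follows from \cite{Li} and the orders of the geometric subgroups in \cite[Chapter 4]{KL}.
\end{enumerate}

We also use standard numerical data from \cite{GLS,KL}. Every exceptional group, and every classical group of bounded dimension, satisfies $|G|\le m^{O(1)}$. For classical groups of dimension $d$, the ratio $\log m/(d\log q)$ lies between two positive constants. Define $b$ by Table \ref{Tb:b}. Then
\begin{equation}\label{Eq:b}
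 |G|/D=O(q^b)\quad\text{and}\quad q^b\le m^{O(1)},
\end{equation}
with constants independent of the rank. Indeed, a reflection in the orthogonal case, and a long root element in the other cases, has $O(q^b)$ conjugates under $G$.

\begin{table}[ht]
\caption{The exponent $b$. We regard $\mathrm{PSU}_4(q)$ as $\mathrm{P}\Omega_6^-(q)$. The other orthogonal groups have $d\ge7$, with $q$ odd if $d$ is odd.}\label{Tb:b}
\[
\begin{array}{c|ccccccc}
G&\mathrm{PSL}_d&\mathrm{PSU}_d&\mathrm{PSp}_d\ (d\ge4)&\mathrm{P}\Omega_d&{}^2B_2&{}^2G_2&G_2\\ \hline
b&2d-2&2d-2&d&d-1&3&4&6
\end{array}
\]
\[
\begin{array}{c|cccccc}
G&{}^3D_4&{}^2F_4&F_4&E_6,\ {}^2E_6&E_7&E_8\\ \hline
b&10&11&16&22&34&58
\end{array}
\]
\end{table}

The unipotent radical $U=O_p(P)$ of a proper parabolic subgroup $P$ satisfies
\begin{equation}\label{Eq:U}
 |G:P|\ge|U|\ge q^{b-1},
\end{equation}
unless $P$ is a maximal parabolic of $\mathrm{PSL}_d(q)$, or of type $D_5$ in $E_6(q)$, or of type $E_6$ in $E_7(q)$. In these three cases $U$ is abelian.

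\subsection{Subgroups of small index}

\begin{lemma}\label{Lm:Radical}
Let $P$ be a proper parabolic subgroup and $U=O_p(P)$. If $M\le P$ does not contain $U$, then $|M|=O(D)$.
\end{lemma}
\begin{proof}
The subgroup $R=(M\cap U)\Phi(U)$ is proper in $U$ and normal in $MU$. So $MU$ permutes the nontrivial linear characters of $U/R$, which number fewer than $|MU:M|$. Let $\chi$ be one of them. Its stabilizer in $MU$ has order greater than $|M|$. It therefore suffices to show that its stabilizer $P_\chi$ in $P$ has order $O(D)$.

Suppose that \eqref{Eq:U} holds, so that $|P|=O(qD)$ by \eqref{Eq:b}. We may assume that $q>3$. The character $\chi$ is nontrivial on some root subgroup $X\le U$, taken in the twisted sense if $G$ is twisted. Together with its opposite, $X$ generates a central quotient of $\SL_2(q^a)$, $\mathrm{SU}_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$. In each case $X/[X,X]$ is the additive group of a field with at least $q$ elements. The diagonal subgroup, which lies in $P$, acts on it by a group of scalars of index at most $3$. Hence $|P:P_\chi|\ge(q-1)/3$, as required.

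In the three remaining cases, let $L$ be a Levi factor of $P$ and let $U^-$ be the opposite radical. The $\mathbb F_qL$-modules $U$ and $U^-$ are dual. So the stabilizer of $\chi$ in $L$ is $C_L(u)$ for some $1\ne u\in U^-$. Since $U^-$ is abelian, $|P_\chi|=|U^-|\,|C_L(u)|\le|C_G(u)|\le D$.
\end{proof}

In the next two results $c$ is a fixed positive number, and implied constants may depend on it.

\begin{lemma}\label{Lm:Large}
There is a set $\mathcal A$ of at most $m^{O(1)}$ subgroups of $G$, each of index at most $m^{O(1)}$, such that for every $K\le G$ of index at most $m^c$:
\begin{enumerate}
\item[(i)] $K$ contains a member of $\mathcal A$;
\item[(ii)] $K/O_p(K)$ is generated by $O(1)$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
For a large constant $c'$, let $\mathcal A$ consist of the subgroups $A$ of index at most $m^{c'}$ that are generated by at least half of the pairs in $A\times A$. A pair in $G\times G$ generates only one subgroup, so $|\mathcal A|\le2m^{2c'}$.

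Suppose that $G$ has bounded rank. Then the trivial subgroup is in $\mathcal A$. Also, $G$ has a faithful module of bounded dimension in characteristic $p$. The group $K/O_p(K)$ acts faithfully on the direct sum of its $K$-composition factors, and (ii) follows from (F2).

Now let $G=\Omega_0/Z(\Omega_0)$ be classical, with natural module $V_0$ of large dimension $d$. Let $K_0$ be the preimage of $K$ in $\Omega_0$. We construct $K_0$-invariant sections $V_i$ of $V_0$ and quasisimple classical groups $\Omega_i$ on $V_i$, such that the group $K_i$ induced by $K_0$ on $V_i$ normalizes $\Omega_i$. Put $e_i=|\Omega_i:K_i\cap\Omega_i|$, so that $e_0\le q^{O(d)}$.

Suppose that $1<e_i\le e_0$ and $d_i=\dim V_i\ge d/2$. Then $K_i$ stabilizes an object listed in (F5). Let $Y$ be the stabilizer of this object in $\Omega_i$. We have $q^{d_i/10}\le|\Omega_i:Y|\le e_i$. If the object is a subspace $W$ of dimension or codimension $j\le d_i/2$, then in fact $|\Omega_i:Y|\ge q^{jd_i/10}$, so $j=O(1)$. Let $V_{i+1}$ be
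\begin{enumerate}
\item[-] the larger of $W$ and $V_i/W$, in the linear case,
\item[-] the larger of $W$ and $W^\perp$, if $W$ is nondegenerate,
\item[-] $W^\perp/W$, if $W$ is totally singular, or is a nonsingular $1$-space with $q$ even,
\item[-] $V_i$ with the stabilized quadratic form, in the last case.
\end{enumerate}
In each case $Y$ induces on $V_{i+1}$ a group containing the corresponding classical group $\Omega_{i+1}$. Hence $e_{i+1}\le e_i/|\Omega_i:Y|\le e_iq^{-d/20}$.

Each step lowers the dimension by $O(1)$, so we reach $e_n=1$ for some $n=O(1)$. Then
\[
 \Omega_n\le K_n,\qquad\dim V_n\ge d-O(1),\qquad|\Omega_0|/|\Omega_n|\le q^{O(d)}.
\]

The simple group $\Omega_n/Z(\Omega_n)$ is a composition factor of $K$. Let $A\le K$ be minimal among the subgroups that map onto it. The kernel of the map lies in $\Phi(A)$, so $A\in\mathcal A$ by (F4). This proves (i).

The group $K_0/O_p(K_0)$ acts faithfully on $V_n\oplus V'$, where $V'$ is the direct sum of the other composition factors of $V_0$. Its image on $V'$ has $O(1)$ generators by (F2). The kernel on $V'$ is isomorphic to a normal subgroup of $K_n$, which either consists of scalars or contains $\Omega_n$. Now $\Omega_n$ is $2$-generated, and $N_{\mathrm{GL}(V_n)}(\Omega_n)/\Omega_n$ has a subnormal series with $O(1)$ cyclic factors. So the kernel has $O(1)$ generators too, and (ii) follows.
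\end{proof}

\begin{proposition}\label{Pr:Count}
At most $m^{O(1)}$ subgroups $K\le G$ of index at most $m^c$ are maximal in a subgroup $M$ with $|M|>D$.
\end{proposition}
\begin{proof}
We specify $K$ in $O(1)$ steps, with at most $m^{O(1)}$ choices in each. First choose $A\in\mathcal A$ with $A\le K$.

By (F3) there is a parabolic subgroup $P\ge M$, with $U=O_p(P)$, such that $M\cap U=O_p(M)$. Here we take $P=G$ if $O_p(M)=1$. There are at most $m^{O(1)}$ conjugacy classes of parabolic subgroups, and $P$ has at most $m^c$ conjugates. Choose $P$.

By Lemma \ref{Lm:Large}(ii) applied to $M$, the group $MU$ is generated by $U$, $A$ and $O(1)$ further elements. Only the cosets of these elements modulo $A$ matter. So there are at most $m^{O(1)}$ choices for $MU$.

If $M\ne MU$, let $M'$ be a maximal subgroup of $MU$ containing $M$. Then $M'$ does not contain $U$, so $|M':M|=O(1)$ by Lemma \ref{Lm:Radical}. Thus, whether or not $M=MU$, we reach $K$ from $MU$ by passing $O(1)$ times to a maximal subgroup containing $A$. We finish with (F1).
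\end{proof}

\subsection{Proof of Theorem \ref{Th:Main}(ii)}

If $m\ge2/\eps^2$, then every proper subgroup has density at most $\alpha^2/2$, and $|\cL|\le2/\eps$ by Lemma \ref{Lm:Johnson}. So assume that $m<2/\eps^2$.

Let $\cK$ consist of the subgroups of density at least $\Lambda^2/2$ that are maximal subject to having density at most $\Lambda$. Then $\cK$ satisfies the hypotheses of Lemma \ref{Lm:Cover}. By \eqref{Eq:D} and \eqref{Eq:b}, every $K\in\cK$ has index at most $m^{O(1)}$, and is maximal in a subgroup of order greater than $\Lambda|G|\ge D$. Proposition \ref{Pr:Count} gives
\[
 |\cL|\le2|\cK|/\eps^2\le m^{O(1)}/\eps^2\le(2/\eps)^{O(1)}.
\]
Lemma \ref{Lm:Affine} completes the proof.

\section{Construction}\label{Sc:Construction}

It remains to prove Theorem \ref{Th:Main}(iii). We begin with $k\times8$ arrays of permutations of six points, on which $A_8$ acts by permuting the columns. In $G$ every entry will be even. In $H$ every column will have an even number of odd entries. We then add simple factors and pass to a central extension, in order to exclude unwanted homomorphisms.

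\subsection{The groups}

We need three ingredients.
\begin{enumerate}
\item[-] Let $T=\SL_2(9)$, let $\tau$ be its field automorphism, and let $T^+=T\rtimes\langle\tau\rangle$. Modulo $\{\pm1\}$, the groups $T$ and $T^+$ become $A_6$ and $S_6$, with $\tau$ a transposition. The subgroup $C_T(\tau)=\SL_2(3)$ has index $30$.
\item[-] Let $Q$ be the perfect double cover of $A_8$, with central involution $\zeta$. Both $Q$ and the preimage of $A_7$ in $Q$ are quasisimple, so they are generated by elements of order $7$.
\item[-] Choose an integer $x\ge288$ and distinct primes $p_1,\dots,p_k$ between $x$ and $2x$. Let $Y_i=\SL_2(p_i)$ and $\overline Y_i=\mathrm{PSL}_2(p_i)$. Then $Y_i$ is generated by elements of order $p_i$, and $p_i$ does not divide $|Y_l|$ for $l\ne i$.
\end{enumerate}

For $1\le i\le k$, let $B_i$ be the central product of $Y_i$ and eight copies $T^+_{i1},\dots,T^+_{i8}$ of $T^+$, in which all nine central involutions are identified with one element $z_i$. Write $T_{ij}$ and $\tau_{ij}$ for the copies of $T$ and $\tau$. Let $Q$ act on each $B_i$ through $A_8$, permuting the $T^+_{ij}$ and centralizing $Y_i$. Define
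\begin{align*}
 E&=\big((B_1\times\dots\times B_k)\rtimes Q\big)/\langle\zeta z_1\cdots z_k\rangle,\\
 G=G_k&=\langle Q,\ Y_i,\ T_{ij};\;1\le i\le k,\ 1\le j\le8\rangle\le E,\\
 H=H_k&=\langle G,\ \tau_{1j}\tau_{ij};\;1\le i\le k,\ 1\le j\le8\rangle\le E.
\end{align*}
The groups $B_i$ and $Q$ embed in $E$, and $G$ is perfect.

Bars will denote images modulo the central subgroup $Z=\langle z_1,\dots,z_k\rangle$. Thus
\[
 \overline E=(S_6^{k\times8}\rtimes A_8)\times\prod_i\overline Y_i,
\]
and the arrays occurring in $\overline G$ and $\overline H$ are as described above. The normal subgroup $\Sigma=A_6^{k\times8}\times\prod_i\overline Y_i$ has trivial centralizer in $\overline E$, so we regard $\overline E$ as a subgroup of $\Aut(\Sigma)$.

Write $\Out(A_6)\cong(C_2)^2$ additively. Let $\Gamma$ be the subgroup of
\[
 \big(\Aut(A_6)^{k\times8}\rtimes S_8\big)\times\prod_i\Aut(\overline Y_i)
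\]
consisting of the elements whose array, reduced to $\Out(A_6)^{k\times8}$, has all eight column sums equal.

\subsection{The homomorphisms}

\begin{lemma}\label{Lm:Rigid}
If $\varphi:G\to H$ is a nontrivial homomorphism, then there is $\gamma_\varphi\in\Gamma$ such that $\overline{\varphi(y)}=\gamma_\varphi\overline y\gamma_\varphi^{-1}$ for all $y\in G$.
\end{lemma}
\begin{proof}
Let $\varphi_i$ be the composition of $\varphi$ with the projection onto $E_i=E/\prod_{l\ne i}B_l$. The maps $\varphi_i$ together determine $\varphi$. In $E_i$ we have $\zeta=z_i\ne1$, and $E_i/\langle z_i\rangle=(S_6\wr A_8)\times\overline Y_i$. Let $\beta_i$ and $\eta_i$ be the resulting maps from $G$ to the two factors, and let $\rho:G\to A_8$ be the map induced by all the $\beta_i$.

Elements of order $p_l$ show that $\varphi_i(Y_l)=1$ for $l\ne i$, and similarly $\beta_i(Y_i)=1$. We have $\eta_i(Q)=1$, since $\overline Y_i$ has cyclic Sylow $3$-subgroups. Also $\rho(T_{ij})=1$. Otherwise the conjugate and commuting subgroups $T_{i1},\dots,T_{i8}$ would generate an image of order at least $360^8$.

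Suppose that $\rho(Q)=1$. Elements of order $7$ show that $\beta_i(Q)=1$ for all $i$. So $\varphi(Q)$ is central, and hence trivial. The commuting subgroups $T_{i1},\dots,T_{i8}$ then have the same image, which is abelian and hence trivial. In particular $\varphi(z_i)=1$, so $\varphi_i(Y_i)$ is both a subgroup of $Y_i$ and a quotient of $\overline Y_i$. As $Y_i$ has only one involution, $\varphi_i(Y_i)=1$. Thus $\varphi$ is trivial, a contradiction.

So $\rho(Q)=A_8$. Fix $i$. We claim that $\varphi_i(\zeta)\ne1$. Let $Q_1$ be the stabilizer in $Q$ of the point $1$ under $\rho$. It is generated by elements of order $7$, so the homomorphism $Q_1\to S_6$ given by the first coordinate of $\beta_i$ is trivial. Let $S_6\wr A_8$ act on $\{1,\dots,8\}\times S_6$, with each base factor acting by left multiplication. The $\beta_i(Q)$-orbit of $(1,\mathrm{id})$ has exactly one point $(j,b_j)$ for each $j$. Hence the array $(b_j)$ conjugates $\beta_i(Q)$ to the standard complement $A_8$. A conjugate of $\varphi_i(Q)$ therefore lies in $Q\le E_i$ and maps onto $A_8$. Since $Q$ does not split over $\langle\zeta\rangle$, this conjugate is $Q$, which proves the claim.

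Now $\zeta=z_1\cdots z_k$ in $G$, and $\varphi_i(z_l)=1$ for $l\ne i$ because $z_l\in Y_l$. So $\varphi_i(z_i)\ne1$, and $\varphi_i$ is nontrivial on $Y_i$ and on each $T_{ij}$. It follows that $\eta_i(Y_i)=\overline Y_i$. Every $T_{lj}$ commutes with $Y_i$, and so is killed by $\eta_i$. Thus $\beta_i(T_{ij})\ne1$ for all $j$, and $\beta_i$ maps $T_{i1}\cdots T_{i8}$ onto $A_6^8$. This group has trivial centralizer in $S_6\wr A_8$, so $\beta_i(T_{lj})=1$ for $l\ne i$.

We conclude that $\varphi$ induces a homomorphism $\overline G\to\overline H$ whose restriction to $\Sigma$ is an automorphism $\gamma$, preserving each row and each $\overline Y_i$. Since $\Sigma$ has trivial centralizer, this homomorphism is conjugation by $\gamma$.

Suppose that $\gamma$ permutes the factors in row $i$ by $\sigma_i\in S_8$. Then $\sigma_i\overline y\sigma_i^{-1}=\rho(y)$ for all $y\in Q$, so all the $\sigma_i$ are equal. Write the image of $\gamma$ in $\Out(A_6)^{k\times8}\rtimes S_8$ as $v\sigma$. As $\gamma A_8\gamma^{-1}\le\overline H$, the array $v-\pi(v)$ has zero column sums for every $\pi\in A_8$. So the column sums of $v$ are equal, and $\gamma\in\Gamma$.
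\end{proof}

\begin{lemma}\label{Lm:Lambda}
We have $\Lambda(G,H)\le1/288$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lm:Rigid}, a nontrivial homomorphism agrees with the trivial one only inside $Z$. Let $\varphi\ne\psi$ be nontrivial. As $G$ is perfect and $Z$ is central, they differ modulo $Z$. So $\gamma=\gamma_\psi^{-1}\gamma_\varphi$ is a nonidentity element of $\Gamma$, and it suffices to show that $C_{\overline G}(\gamma)$ has index at least $288$ in $\overline G$.

If $\gamma$ is nontrivial on some $\overline Y_i$, the index is at least $p_i$. If $\gamma$ moves a column, the index is at least $|A_6|=360$. Otherwise $\gamma$ is an array over $\Aut(A_6)$, say with $e$ nontrivial entries. Proper subgroups of $A_6$ have index at least $6$, so $|\Sigma:C_\Sigma(\gamma)|\ge6^e$. This suffices if $e\ge4$.

If $e\le3$, then $C_{\overline G}(\gamma)$ stabilizes a proper nonempty set of columns, so its image in $A_8$ has index at least $8$. For $e\in\{2,3\}$ we get index at least $8\cdot36=288$. For $e=1$, the equality of the column sums forces the entry to be inner. Every nonidentity conjugacy class of $A_6$ has at least $40$ elements, so the index is at least $320$.
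\end{proof}

\subsection{Proof of Theorem \ref{Th:Main}(iii)}

Write $\tau_i=\tau_{i1}$, and define $f:G\to H$ by
\[
 f(y)=\begin{cases}\tau_1y\tau_1&\text{if this element lies in $H$},\\1&\text{otherwise}.\end{cases}
\]
For $1\le i\le k$, let $\psi_i:G\to H$ be conjugation by $\tau_1\tau_i\in H$. These $k$ homomorphisms are distinct. If $y\in C_G(\tau_i)$ then $\tau_1y\tau_1=\psi_i(y)\in H$, so $f(y)=\psi_i(y)$.

The element $\tau_i$ has $240$ conjugates under $G$, namely $30$ in each $T^+_{ij}$. By Lemma \ref{Lm:Lambda},
\[
 \agr(f,\psi_i)\ge\frac1{240}=\frac1{288}+\frac1{1440}\ge\Lambda+\frac1{1440}
\]
for every $i$. Hence $\ell(G_k,H_k,1/1440)\ge k$.

\end{document}
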